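# On the Capacity Region of Gaussian Broadcast Channels with Passive Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The noise variances for which passive noisy feedback enlarges the capacity region of a two-user Gaussian Broadcast Channel (GBC) are known, but the enlarged region is not. We determine an arc of its boundary exactly. The arc starts at the corner point of the weaker receiver and has positive length at every transmit power. It exists whenever the forward noise variances differ and feedback helps at all. Along it, the rates are those of superposition coding with the stronger receiver's noise variance replaced by a smaller, explicit constant. We also determine the entire two-user region to within $O(P^{-1/4})$ bits at power $P$, for all noise variances. For any number of receivers, we determine the sum capacity to within a gap that vanishes as $P$ grows. The two-user schemes dirty-paper code a message into a Gauss–Markov signal driven by the fed-back noise.

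## I. Introduction

Observing the channel outputs gives the transmitter of a memoryless point-to-point channel no gain in capacity. El Gamal proved the same for the physically degraded GBC [1]. Without physical degradation, feedback can help, as Dueck showed by an example [2] and Ozarow and Leung showed for the GBC [3]. The latter paper also gave an outer bound, obtained by handing both outputs to one receiver. Later work on noiseless feedback produced better linear codes [4], the best two-user region attainable by linear codes [5], and the two-user sum capacity in the limit of high power [6].

Much less is known when the feedback is noisy. Achievable regions appear in [7], [8], [9], and the prelog is known to be one [6]. Venkataramanan and Pradhan showed that noisy feedback enlarges the region when the forward noise variances are equal [8]. Pillai and Prabhakaran showed that it can be useless when they differ [10]. Ravi, Pillai, Prabhakaran and Wigger [11] then determined exactly which quadruples of forward and feedback noise variances give an enlargement. They left the enlarged region itself as an open problem. To our knowledge, no boundary point outside the no-feedback region has been determined for noisy feedback, and neither has the high-power sum capacity.

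This paper addresses that problem in three ways:

- For every quadruple with unequal forward variances that gives an enlargement, an arc of the boundary is found **exactly, at every power**.
- For every quadruple, the **entire region** is found to within $O(P^{-1/4})$ bits.
- For **any number of receivers**, the sum capacity is found to within a vanishing gap.

Our converse combines known ideas. We correlate the receiver noises as Sato did [12], but only in the parts that the transmitter never observes, a freedom also used in [10], [11]. We then apply the argument of [1], [3]. The main contribution is a scheme that meets this bound.

The signal for the stronger receiver is an autoregressive process driven by the fed-back noise. Its parameters are tuned so that the weaker receiver can predict it from past outputs, while the stronger receiver can estimate it from future outputs. Dirty-paper coding [13] removes the effect of the past on the stronger receiver. Linear feedback of noise is familiar from [3], [4], [6], [11], and dirty-paper coding after a receive filter from [14]. Our scheme for many receivers broadcasts a common description involving past noise, in the spirit of [2], [7].

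### A. Notations

Logarithms are to base 2, and $C(x)=\frac12\log(1+x)$. We write $U^n$ for $U_1,\dots,U_n$. The variance of a vector with identically distributed coordinates means the variance of one coordinate.

### B. Paper Organization

Section II gives the model and results, and Section III collects two tools. Section IV proves the converse. Section V presents the two-user schemes and Section VI the scheme for many receivers. Section VII concludes.

## II. Model and Results

There are $K\ge2$ receivers. At time $i$, receiver $k$ observes
$$Y_{k,i}=X_i+Z_{k,i},\qquad Z_{k,i}\sim\mathcal N(0,N_k),$$
where $0<N_1\le\dots\le N_K$. The transmitter then observes $Y_{k,i}+Z_{\mathrm{fb}k,i}$, where $Z_{\mathrm{fb}k,i}\sim\mathcal N(0,\sigma_{\mathrm{fb}k}^2)$ and $\sigma_{\mathrm{fb}k}^2\in(0,\infty]$. An infinite variance means that the link is absent. All noises are independent.

Receiver $k$ wants a message $W_k$ of rate $R_k$. The messages are independent and uniform. The input $X_i$ is a function of the messages and the past feedback, and $\sum_{i=1}^n\mathbb EX_i^2\le nP$. For $K=2$ this is the model of [11].

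**Definition 1.** The capacity region $\mathcal C$ is the closure of the set of rate tuples attainable with vanishing error probability.

The transmitter knows its own input, so the feedback from receiver $k$ is equivalent to the estimate $\hat Z_k=\mathbb E[Z_k\mid Z_k+Z_{\mathrm{fb}k}]$. Write
$$Z_k=\hat Z_k+v_kG_k,\qquad S_k=\operatorname{Var}\hat Z_k=\frac{N_k^2}{N_k+\sigma_{\mathrm{fb}k}^2},\qquad v_k=\sqrt{N_k-S_k}>0. \tag{1}$$
Here $G_k$ is standard Gaussian and independent of all the estimates. Our results are expressed through
$$\bar N=\min_{c_k\ge0,\ \sum_kc_k=1}\ \Big[\sum_kc_k^2S_k+\Big(\sum_kc_kv_k\Big)^2\Big]. \tag{2}$$

For $K=2$, put $\kappa=v_1v_2$ and $N_\Delta=N_1+N_2-2\kappa$. The objective in (2) is then $c_1^2N_1+c_2^2N_2+2c_1c_2\kappa$. If $\kappa\ge N_1$, we get $\bar N=N_1$. Otherwise the minimizer and the minimum are
$$c_1=\frac{N_2-\kappa}{N_\Delta},\qquad c_2=\frac{N_1-\kappa}{N_\Delta},\qquad \bar N=\frac{N_1N_2-\kappa^2}{N_\Delta}=N_1-\frac{(N_1-\kappa)^2}{N_\Delta}. \tag{3}$$
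The inequality $\kappa\ge N_1$ can be rewritten as
$$\frac{N_2}{N_1}\ge\Big(1+\frac{N_1}{\sigma_{\mathrm{fb}1}^2}\Big)\Big(1+\frac{N_2}{\sigma_{\mathrm{fb}2}^2}\Big).$$
This is precisely the condition under which feedback is useless [11, Theorem 1]. Our main result concerns the opposite case.

**Theorem 1.** *Let $K=2$, $N_1<N_2$ and $\kappa<N_1$. Define*
$$Q_\infty=\frac{v_2(N_2-N_1)(N_1N_2-\kappa^2)}{(N_1-\kappa)(v_1S_2+v_2S_1)},\qquad \theta^*=\frac{Q_\infty}{P+N_2+Q_\infty}. \tag{4}$$
*For every $P>0$ and $\theta\in[0,\theta^*]$,*
$$\max\Big\{R_2:\ \Big(C\big(\tfrac{\theta P}{\bar N}\big),R_2\Big)\in\mathcal C\Big\}=C\Big(\frac{(1-\theta)P}{\theta P+N_2}\Big). \tag{5}$$

*Proof:* The converse is in Section IV, and the direct part is in Section V-B. ∎

The no-feedback boundary is (5) with $N_1$ in place of $\bar N$. Since $\bar N<N_1$, every point of the arc with $\theta>0$ lies strictly outside the no-feedback region. For fixed $P,N_1,N_2$, we have $\theta^*\to1$ as $\kappa\uparrow N_1$. Thus, near the threshold of [11], the arc covers almost the whole boundary. Substitution in (4) gives the following special cases.

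**Corollary 2 (One-sided feedback).** *Theorem 1 holds with $Q_\infty=N_2(N_2-N_1)/(N_1-\kappa)$ if only receiver 1 sends feedback. It holds with $Q_\infty=\kappa(N_2-N_1)/(N_1-\kappa)$ if only receiver 2 does.*

For example, take $N_1=1$, $N_2=4$, $\sigma_{\mathrm{fb}1}^2=1/15$, $\sigma_{\mathrm{fb}2}^2=\infty$ and $P=10$. Then $\bar N=15/16$ and $\theta^*=12/19$. The boundary is determined for all $R_1\le1.47$ bits, while the largest possible $R_1$ is $1.73$ bits.

To describe the rest of the region, let $\mathcal C^{\rm out}$ be the set of nonnegative rate tuples with the following property. For each receiver $j$ there is a $Q\in[0,P]$ such that
$$\sum_{k\ne j}R_k\le C\Big(\frac Q{\bar N}\Big),\qquad R_j\le\frac12\log\frac{P+N_j}{Q+N_j}. \tag{6}$$
Since $\bar N\le N_j$, the sum of the two right sides is nondecreasing in $Q$. Hence (6) implies
$$\sum_kR_k\le C(P/\bar N). \tag{7}$$

**Theorem 3.** *For $K=2$, we have $\mathcal C\subseteq\mathcal C^{\rm out}$. Moreover, there is a constant $b$, depending only on the four noise variances, such that*
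$$(R_1,R_2)\in\mathcal C^{\rm out}\ \Longrightarrow\ \big([R_1-bP^{-1/4}]^+,\,[R_2-bP^{-1/4}]^+\big)\in\mathcal C .$$

**Theorem 4.** *For every $K$, the sum capacity is $C(P/\bar N)-o(1)$ as $P\to\infty$. More precisely, (7) holds on $\mathcal C$, and for each $\epsilon>0$ there is an $R_\epsilon$, independent of $P$, such that every tuple with*
$$\min_kR_k\ge R_\epsilon,\qquad \sum_kR_k\le C(P/\bar N)-\epsilon$$
*is achievable.*

At high power, noisy feedback therefore adds exactly $\frac12\log(N_1/\bar N)$ bits to the sum capacity. For $K$ identical receivers, $\bar N=v_1^2+S_1/K$. The part of the noise that the transmitter observes is averaged over the receivers, and the remaining part is not.

## III. Two Tools

### A. Correlating the Unobserved Noise

**Lemma 5.** *Give $G_1,\dots,G_K$ any jointly Gaussian law with standard marginals, keeping them memoryless and independent of the messages and estimates. This changes neither the transmit power nor any receiver's error probability.*

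*If $c$ attains (2) and $\bar Z=\sum_kc_kZ_k$, the law can be chosen so that*
$$\operatorname{Var}\bar Z=\operatorname{Cov}(Z_k,\bar Z)=\bar N\quad\text{for all }k. \tag{8}$$
*If all $c_k>0$, the choice $G_1=\dots=G_K$ satisfies (8).*

*Proof:* The input depends only on the messages and estimates. Hence the joint law of the messages, $X^n$ and $Y_k^n$ is unchanged for each $k$.

Let $\bar v=\sum_kc_kv_k$. The optimality conditions for (2) say that $c_kS_k+v_k\bar v\ge\bar N$, with equality when $c_k>0$. Set $\rho_k=1$ if $c_k>0$, and $\rho_k=\bar N/(v_k\bar v)\le1$ otherwise. Take $G_k=\rho_kG+\sqrt{1-\rho_k^2}\,G_k'$, with $G,G_1',\dots,G_K'$ independent standard Gaussians. Then $\operatorname{Cov}(Z_k,\bar Z)=c_kS_k+\rho_kv_k\bar v=\bar N$. Averaging with weights $c_k$ gives the variance. ∎

All our schemes are analyzed with $G_1=\dots=G_K=G$. For positive weights $c_k$ that sum to one, define $\bar Z=\sum_kc_kZ_k$ and
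$$\lambda_k=\frac{c_kv_k}{\sum_jc_jv_j},\qquad E_k=c_kZ_k-\lambda_k\bar Z. \tag{9}$$
Then $\sum_k\lambda_k=1$ and $\sum_kE_k=0$. The coefficient of $G$ in $E_k$ is zero, so **the transmitter can compute $E_k$ from its feedback**.

### B. Dirty-Paper Coding with Exactly Gaussian Inputs

We use the following result of Li and Anantharam.

**Lemma 6 ([15, Definition 1 and Lemma 2]).** *Let $\mathfrak m$ be a $\sigma$-finite measure on a Polish space. There is a random codebook $\mathcal B$ which selects, for each probability measure $\mathsf P\ll\mathfrak m$, a point $\mathcal B(\mathsf P)$ with law $\mathsf P$, and which has the following property.*

*Let $A$ be independent of $\mathcal B$, and let $V=\mathcal B(\mathsf P_A)$. Let $T$ be conditionally independent of $\mathcal B$ given $(A,V)$. For probability kernels $\mathsf P_A,\mathsf Q_T\ll\mathfrak m$,*
$$\Pr[\mathcal B(\mathsf Q_T)\ne V]\le\mathbb E\min\Big\{1,\frac{d\mathsf P_A}{d\mathsf Q_T}(V)\Big\}.$$

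It gives a convenient form of Costa's theorem [13].

**Lemma 7.** *Fix $q,w>0$ and $R<C(q/w)$. For each $n$ there are a random codebook $\mathcal B$, an encoder and a decoder with the following properties. Suppose that $A$ is independent of $\mathcal B$ and determines a message $M$ of rate $R$ and an interference vector $F\in\mathbb R^n$.*

*(a) The codeword $\nu$, a function of $(\mathcal B,M,F)$, has law $\mathcal N(0,qI_n)$ and is independent of $A$.*

*(b) If $Z\sim\mathcal N(0,wI_n)$ is independent of $(\mathcal B,A)$, the decoder recovers $M$ from $T=\nu+F+Z$ with error probability tending to zero, uniformly in the law of $A$.*

*Proof:* Let $\alpha=q/(q+w)$. Apply Lemma 6 with Lebesgue measure times counting measure, and with
$$\mathsf P_A=\mathcal N(\alpha F,qI_n)\times\delta_M,\qquad \mathsf Q_T=\mathcal N(\alpha T,\alpha wI_n)\times\text{Uniform}.$$
Write the selected point as $(\nu+\alpha F,M)$. This gives (a).

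The vector $\nu+\alpha F-\alpha T=(1-\alpha)\nu-\alpha Z$ has law $\mathcal N(0,\alpha wI_n)$. The density ratio depends only on this vector and on $\nu$. By the law of large numbers, its normalized logarithm converges in probability to $R-\frac12\log\frac q{\alpha w}=R-C(q/w)<0$. This gives (b). ∎

Each use of these lemmas has its own independent codebook, and all distributions below are averaged over the codebooks. By (a), every dirty-paper codeword is then independent of everything generated before it.

In each scheme, the energy per symbol converges in probability. To obtain a deterministic code, run the scheme at slightly lower power, silence the transmitter if its energy budget is about to be exceeded, and fix a good realization of the codebooks. Our rate expressions are continuous in $P$, so we omit this step from now on.

## IV. An Outer Bound (Converse to Theorems 1, 3 and 4)

**Lemma 8.** *For every $K$, $\mathcal C\subseteq\mathcal C^{\rm out}$.*

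*Proof:* Choose the noise law so that (8) holds, and let $\bar Y_i=X_i+\bar Z_i$. The output vector $\mathbf Y_i$ is equivalent to $\bar Y_i$ together with the differences $Z_{k,i}-\bar Z_i$. By (8), these differences are independent of $\bar Z_i$. They are also independent of the messages, the past outputs and $X_i$.

Fix $j$ and put $\Omega_i=(W_j,\mathbf Y^{i-1})$. Define $Q$ by
$$\frac1n\sum_{i=1}^nh(\bar Y_i\mid\Omega_i)=\frac12\log2\pi e(Q+\bar N).$$
We have $Q\ge0$ because $\bar Z_i$ is independent of $(X_i,\Omega_i)$, and $Q\le P$ by the power constraint. By Fano's inequality,
$$n\sum_{k\ne j}R_k-o(n)\le I\big((W_k)_{k\ne j};\mathbf Y^n\mid W_j\big)\le\sum_i\big[h(\bar Y_i\mid\Omega_i)-h(\bar Z_i)\big]=nC(Q/\bar N).$$

Next, $Y_{j,i}$ equals $\bar Y_i$ plus an independent Gaussian of variance $N_j-\bar N$. The conditional entropy power inequality [16] and the convexity of $u\mapsto\log(2^u+s)$ for $s\ge0$ give
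$$\frac1n\sum_ih(Y_{j,i}\mid\Omega_i)\ge\frac12\log2\pi e(Q+N_j).$$
Therefore
$$nR_j-o(n)\le h(Y_j^n)-\sum_ih(Y_{j,i}\mid\Omega_i)\le\frac n2\log\frac{P+N_j}{Q+N_j}.$$
Passing to a subsequence along which $Q$ converges proves (6). ∎

For Theorem 1, take $j=2$. The rate $R_1=C(\theta P/\bar N)$ forces $Q\ge\theta P$, which gives the upper bound in (5). The converses to Theorems 3 and 4 are Lemma 8 and (7).

## V. Gauss–Markov Schemes (Direct Parts to Theorems 1 and 3)

Throughout this section $K=2$ and $\kappa<N_1$, and the weights are those in (3). Put $\Delta=Z_1-Z_2$. It has variance $N_\Delta$ and is independent of $\bar Z$ by (8). Also put
$$E=E_1=c_1Z_1-\lambda_1\bar Z=\lambda_2\bar Z-c_2Z_2. \tag{10}$$

### A. A Signal and Two Filters

This subsection does not use the ordering of $N_1$ and $N_2$. Fix $Q>0$ and define
$$y=\frac Q{\lambda_2\bar N},\quad \mu=\frac1{\sqrt{1+y}},\quad \gamma=\frac1\mu-\mu,\quad a=c_1\mu+\frac{c_2}\mu,\quad q=\gamma^2\lambda_1\lambda_2\bar N .$$
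These satisfy
$$\gamma^2=y(1-\mu^2),\qquad a=\mu+\gamma c_2=\mu^{-1}-\gamma c_1. \tag{11}$$

Transmission takes place in $L$ blocks of $n$ channel uses. From here on, $t$ indexes blocks, and all signals are vectors in $\mathbb R^n$. Before block $t$, the transmitter chooses a dirty-paper codeword $\nu_t\sim\mathcal N(0,qI_n)$ and computes
$$\xi_t=a\xi_{t-1}-\gamma E_{t-1}+\nu_t. \tag{12}$$
Here $E_t$ denotes $E$ in block $t$, and $\xi_t=E_t=0$ for $t\le0$. By Lemma 7(a), the codewords and noise vectors of all blocks are mutually independent.

The driving term $\nu_t-\gamma E_{t-1}$ has variance at most $\gamma^2\Gamma$, where (8) and (10) give
$$\Gamma=\operatorname{Var}E+\lambda_1\lambda_2\bar N=\lambda_2\bar N(c_1-c_2)+c_2^2N_2. \tag{13}$$

Let $\tilde Y_{k,t}=\xi_t+Z_{k,t}$. Using the two expressions for $E$ in (10) and for $a$ in (11), we can write (12) in two ways:
$$\xi_{t+1}=\mu\,\xi_t+\gamma c_2\tilde Y_{2,t}-\gamma\lambda_2\bar Z_t+\nu_{t+1}, \tag{14}$$
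$$\xi_{t+1}=\mu^{-1}\xi_t-\gamma c_1\tilde Y_{1,t}+\gamma\lambda_1\bar Z_t+\nu_{t+1}. \tag{15}$$
The first recursion is stable forward in time, and the second is stable backward in time. Each contains only one receiver's output, and the only channel noise left in either is $\bar Z$.

**The forward filter.** For a sequence of blocks $Y$, define
$$(\Phi Y)_t=Y_t-\gamma c_2\sum_{j=1}^{t-1}\mu^{j-1}Y_{t-j}.$$
By (14), $(\Phi\tilde Y_2)_t=e_t+Z_{2,t}$, where
$$e_1=\nu_1,\qquad e_{t+1}=\mu e_t-\gamma\lambda_2\bar Z_t+\nu_{t+1}.$$
The new terms in each step have variance $\gamma^2\lambda_2^2\bar N+q=\gamma^2\lambda_2\bar N$. Hence $\operatorname{Var}e_t\le\gamma^2\lambda_2\bar N/(1-\mu^2)=Q$, and
$$\operatorname{Var}(\Phi\tilde Y_2)_t\le\Sigma_2:=Q+N_2. \tag{16}$$
Applying the same filter to $\tilde Y_1=\tilde Y_2+\Delta$ adds the independent term $-\gamma c_2\Delta_t$ to the error recursion. Thus
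$$\operatorname{Var}(\Phi\tilde Y_1)_t\le\Sigma_1:=Q+N_1+yc_2^2N_\Delta. \tag{17}$$

**The backward filter.** Fix an integer $J\ge1$. For $t\le L-J$, define
$$(\Psi Y)_t=\gamma c_1\sum_{j=0}^{J-1}\mu^{j+1}Y_{t+j}+\mu^JY_{t+J}.$$
Multiply (15) at time $t+j$ by $\mu^{j+1}$ and sum over $j$. The terms in $\xi$ telescope, giving
$$(\Psi\tilde Y_1)_t=\xi_t+\sum_{j=0}^{J-1}\mu^{j+1}\big(\gamma\lambda_1\bar Z_{t+j}+\nu_{t+j+1}\big)+\mu^JZ_{1,t+J}. \tag{18}$$
The difference $\xi_t-\nu_t$ is known to the transmitter when it chooses $\nu_t$. All terms after $\xi_t$ in (18) are generated later. They form Gaussian noise that is independent of the transmitter's history and of the codebook for $\nu_t$. This noise has variance
$$w_J=(1-\mu^{2J})w+\mu^{2J}N_1,\qquad w=(1-\mu^2)\lambda_1\bar N .$$

By Lemma 7, $\nu_t$ can therefore carry a message to receiver 1 at any rate below $C(q/w_J)$. The choice of parameters gives
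$$\frac qw=\lambda_2y=\frac Q{\bar N}.$$
To bound the loss from a finite window, put $\delta=\mu^{2J}N_1$. Then
$$C\Big(\frac qw\Big)-C\Big(\frac q{w+\delta}\Big)\le C\Big(\frac q{w+q}\cdot\frac\delta w\Big),\qquad \frac q{w+q}=\frac{\lambda_2y}{1+\lambda_2y}\le1-\mu^2 .$$
Since $w_J\le w+\delta$, it follows that
$$C\Big(\frac q{w_J}\Big)\ge C\Big(\frac Q{\bar N}\Big)-C\Big(\frac{N_1\mu^{2J}}{\lambda_1\bar N}\Big). \tag{19}$$
The last $J$ codewords carry no message and are drawn at random.

### B. Meeting the Outer Bound Exactly

Assume $N_1<N_2$, and take $Q=\theta P$ with $0<\theta<\theta^*$. The endpoints of the arc will follow by closure. From (3),
$$(c_1-c_2)N_\Delta=N_2-N_1,\qquad (c_1v_1+c_2v_2)N_\Delta=v_1S_2+v_2S_1 .$$
So the constant in (4) satisfies
$$Q_\infty=\frac{\lambda_2\bar N(c_1-c_2)}{c_2^2},\qquad yc_2^2=(c_1-c_2)\frac Q{Q_\infty}. \tag{20}$$
The condition $\theta<\theta^*$ is equivalent to
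$$\frac Q{Q_\infty}+\frac{Q+N_2}{P+N_2}<1. \tag{21}$$

**Two consequences of (21).** First, the signal $\xi$ fits within the power budget. By (13) and (20), $\Gamma=c_2^2(Q_\infty+N_2)$ and
$$1-a^2=(1-\mu^2)\big(c_1^2-c_2^2(1+y)\big)=(1-\mu^2)(c_1-c_2)\Big(1-\frac Q{Q_\infty}\Big)>0 .$$
Hence, for every $t$,
$$\operatorname{Var}\xi_t\le\frac{\gamma^2\Gamma}{1-a^2}=\frac{Q(Q_\infty+N_2)}{Q_\infty-Q}<P. \tag{22}$$

Second, (17), (20) and (21) give
$$\Sigma_1=Q+N_1+(N_2-N_1)\frac Q{Q_\infty}<Q+N_2-(N_2-N_1)\frac{Q+N_2}{P+N_2}=\Sigma_2\,\frac{P+N_1}{P+N_2}. \tag{23}$$

**Encoding $W_2$.** The outer bound requires receiver 2's output to be asymptotically white, whereas $\xi$ is correlated across blocks. We remove this correlation by rotations that depend on $W_2$. In this way the predictable part of $\xi$ also carries information to receiver 2.

Divide every block into sub-blocks of length $m$. A *letter* is a tuple $(O_t,U_t)_{t=1}^L$ of independent entries, where $O_t$ is a Haar-distributed orthogonal $m\times m$ matrix and
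$$U_t\sim\mathcal N\big(0,(P-\operatorname{Var}\xi_t)I_m\big).$$
This is well defined by (22). To each value of $W_2$, assign $n/m$ independent letters, one for each sub-block position. In each sub-block, transmit
$$X_t=O_t(\xi_t+U_t).$$
The power is $P$.

In (12), the transmitter uses the noise estimates multiplied by $O_t^{\mathsf T}$. By rotational invariance, the derotated noises have their original joint law and are independent of $W_2$ and its codebook. From now on, $Z_{k,t}$ and $\tilde Y_{k,t}$ refer to the derotated quantities. All of Section V-A applies to them.

**Decoding $W_2$.** By Lemma 7(a), the process $\tilde Y_k$ has independent, identically distributed coordinates and is independent of $W_2$ and its codebook. Receiver $k$ therefore sees a memoryless channel from a letter to
$$\big(O_t(U_t+\tilde Y_{k,t})\big)_{t=1}^L .$$
The filter $\Phi$ is triangular with unit diagonal, so it preserves differential entropy. By (16) and (17), the entropy of this output given the letter is at most $\frac{mL}2\log2\pi e\Sigma_k$. The unconditional entropy is bounded by the next lemma.

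**Lemma 9.** *Let $Y'_1,\dots,Y'_L\in\mathbb R^m$. Suppose that the $m$ vectors $(Y'_{1,i},\dots,Y'_{L,i})$ are independent copies of a fixed centered Gaussian vector, with nonsingular covariance and all variances equal to $s$. If $O_1,\dots,O_L$ are Haar matrices, independent of each other and of $Y'$, then as $m\to\infty$,*
$$h(O_1Y'_1,\dots,O_LY'_L)\ge\frac{mL}2\log2\pi es-O(\log m).$$

*Proof:* See the Appendix. ∎

Apply this with $Y'_t=U_t+\tilde Y_{k,t}$ and $s=P+N_k$. The covariance is nonsingular because each block contains fresh channel noise. Letting $m$ grow, the channel coding theorem shows that both receivers can decode $W_2$ at any rate below
$$\min_{k=1,2}\frac12\log\frac{P+N_k}{\Sigma_k}=\frac12\log\frac{P+N_2}{Q+N_2}.$$
The equality follows from (23).

**Decoding $W_1$.** Having decoded $W_2$, receiver 1 undoes the rotations and subtracts $U_t$, which leaves $\tilde Y_1$. It applies $\Psi$ and decodes the message in each of the first $L-J$ blocks. This achieves any rate below $(1-J/L)\,C(q/w_J)$.

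Let $L\to\infty$ and then $J\to\infty$. By (19), the rate tends to $C(Q/\bar N)$. Both rates in (5) are thus achieved, and Theorem 1 is proved. ∎

### C. Approaching the Whole Outer Bound at High Powers

If $\kappa\ge N_1$, then (6) with $j=2$ describes the no-feedback region, and Theorem 3 is immediate. So we continue to assume $\kappa<N_1$.

For general $Q$, the recursion (12) may be unstable. We cancel its remote past, and protect receiver 2 from this cancellation by a second dirty-paper code. The construction does not use the ordering of $N_1$ and $N_2$.

**The scheme.** There are no rotations now. Transmit
$$X_t=\xi_t+H_t,\qquad H_t=U_t-a^{J+1}\xi_{t-J-1},$$
where $U_t\sim\mathcal N(0,P_UI_n)$ is a dirty-paper codeword for receiver 2.

The order of encoding is as follows. Initially, the transmitter chooses $U_1,\dots,U_J$. Before block $t$, it chooses $U_{t+J}$ if $t+J\le L$, and then $\nu_t$. All the codewords and noises are again mutually independent.

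The vector $\xi_t-a^{J+1}\xi_{t-J-1}$ contains only the last $J+1$ driving terms of (12). Since $0<a<1/\mu$, its variance is at most
$$\gamma^2\Gamma\sum_{j=0}^Ja^{2j}\le\Gamma y\mu^{-2J}.$$
We may therefore take $P_U=P-\Gamma y\mu^{-2J}$ whenever this is positive.

**Receiver 1** computes $(\Psi Y_1)_t=(\Psi\tilde Y_1)_t+(\Psi H)_t$. The vectors $H_t,\dots,H_{t+J}$ are known when $\nu_t$ is chosen, so the last term is known interference. The rate in (19) is still achievable as $L\to\infty$.

**Receiver 2** computes
$$(\Phi Y_2)_t=U_t+\big[(\Phi H)_t-U_t\big]+(\Phi\tilde Y_2)_t .$$
The bracket is known when $U_t$ is chosen. The last term is a linear combination of the independent Gaussian vectors $\nu_s$, $\hat Z_{1,s}$, $\hat Z_{2,s}$ and $G_s$. Treat those already known to the transmitter as further interference.

The remaining vectors are either generated later or are among the $G_s$, which never influence the transmitter. They form Gaussian noise independent of the transmitter's history and of the codebook for $U_t$. By (16), this noise has variance at most $Q+N_2$. Lemma 7 then gives the rate
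$$C\Big(\frac{P-\Gamma y\mu^{-2J}}{Q+N_2}\Big). \tag{24}$$

**Choice of parameters.** Let $P$ be large, and let $0<Q\le Q_0:=\lambda_2\bar NP^{1/4}$, so that $y\le P^{1/4}$. Take the least $J$ with $\mu^{2J}\le P^{-1/4}$. Then
$$\mu^{-2J}\le(1+y)P^{1/4},\qquad \Gamma y\mu^{-2J}\le2\Gamma P^{3/4}.$$
By (19) and (24), the point
$$\Big(C\Big(\frac Q{\bar N}\Big),\ \frac12\log\frac{P+N_2}{Q+N_2}\Big) \tag{25}$$
is within $O(P^{-1/4})$ of $\mathcal C$, uniformly over $0\le Q\le Q_0$. At $Q=Q_0$, the two coordinates of (25) sum to $C(P/\bar N)-O(P^{-1/4})$. Exchanging the receivers gives the corresponding statements with $Q_0'=\lambda_1\bar NP^{1/4}$.

Now take $(R_1,R_2)\in\mathcal C^{\rm out}$, and put $r=C(Q_0/\bar N)$ and $r'=C(Q_0'/\bar N)$. If $R_1\le r$, then (6) shows that the pair is dominated by a point of the form (25). The case $R_2\le r'$ is symmetric. In the remaining case, (7) shows that the pair is dominated by a point on the segment joining
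$$\big(r,\ C(P/\bar N)-r\big)\qquad\text{and}\qquad\big(C(P/\bar N)-r',\ r'\big).$$
Both endpoints are within $O(P^{-1/4})$ of $\mathcal C$. By time-sharing, so is the segment.

This proves Theorem 3 for large $P$. Increasing $b$ covers the remaining powers. ∎

## VI. Many Receivers (Direct Part to Theorem 4)

Choose strictly positive weights $c_k$ for which the objective in (2), denoted by $N_c$, is arbitrarily close to $\bar N$. With the notation (9), $\operatorname{Var}\bar Z=N_c$. Fix a large $\ell$ and write $\mathbb T=\mathbb R/\ell\mathbb Z$. We use many blocks of length $n$, with independent codebooks in each, and suppress the block index.

**Lower layer.** A fresh message for receiver $k$ selects a codeword $\Theta_k$ from a random codebook with entries uniform on $\mathbb T$. Let $X'$ be the representative of $\sum_k\Theta_k$ in $[-\ell/2,\ell/2)^n$.

**Upper layer.** The transmitter adds to $X'$ a Gaussian codeword of power $P-\ell^2/12$. Every receiver can decode this codeword, treating $X'+Z_k$ as memoryless noise, at any rate below
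$$R_0=\frac12\log2\pi e\Big(P-\frac{\ell^2}{12}\Big)-\max_kh(X'+Z_k).$$
Entropies in this section are per coordinate. After subtracting the upper layer, receiver $k$ has $X'+Z_k$.

**A common description.** Let $D=(D_1,\dots,D_K)$ be centered Gaussian with covariance $N_c(\operatorname{diag}\lambda-\lambda\lambda^{\mathsf T})$. Then $\sum_kD_k=0$. The covariance matrix of $D^{K-1}$ has determinant $N_c^{K-1}\prod_{k=1}^K\lambda_k$.

After each block, the transmitter generates
$$B_k=\Theta_k-c_kX'-E_k+D_k\pmod\ell,\qquad k=1,\dots,K, \tag{26}$$
where $D$ is independent across coordinates and independent of the past. Since $\sum_kB_k=0$ in $\mathbb T$, it suffices to describe $B^{K-1}$.

To do so, apply Lemma 6 on the product of $\mathbb T^{(K-1)n}$ with a set of $2^{nR}$ labels. The encoder uses the conditional law in (26), together with a uniform label. Given the label, a decoder uses the uniform law on $\mathbb T^{(K-1)n}$, together with the point mass at that label. The selected $B$ has exactly the law (26). By the law of large numbers, it is recovered from the label with vanishing error probability whenever $R$ exceeds
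$$R_B=(K-1)\log\ell-h(D^{K-1}\bmod\ell).$$
The label is sent in the upper layer of the next block. One extra block at the end has negligible cost.

**Decoding.** By (9), receiver $k$ can compute
$$B_k+c_k(X'+Z_k)=\Theta_k+\lambda_k\bar Z+D_k\pmod\ell .$$
The noise here is memoryless and independent of the lower-layer codebooks and messages. Its variance is $\lambda_k^2N_c+\lambda_k(1-\lambda_k)N_c=\lambda_kN_c$. Reduction modulo $\ell$ cannot increase differential entropy. Thus receiver $k$ decodes its message at any rate below
$$r_k=\log\ell-\frac12\log2\pi e\lambda_kN_c .$$

**Rates.** Reduction modulo $\ell$ lowers differential entropy by at most the entropy of the discarded integer part. For $X'+Z_k$ and for $D^{K-1}$, that entropy tends to zero as $\ell\to\infty$. Hence
$$h(X'+Z_k)=\log\ell+o(1),\qquad h(D^{K-1}\bmod\ell)=\frac12\log\Big[(2\pi eN_c)^{K-1}\prod_{k=1}^K\lambda_k\Big]+o(1).$$
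The spare upper-layer rate $R_0-R_B$ can be divided arbitrarily among the private messages. The total rate is
$$R_0-R_B+\sum_kr_k=\frac12\log\frac{P-\ell^2/12}{N_c}+o(1),$$
where the last term tends to zero as $\ell\to\infty$, independently of $P$.

Given $\epsilon$, first choose $c$ and $\ell$ so that this total exceeds $C(P/\bar N)-\epsilon$ for all sufficiently large $P$. Then choose $R_\epsilon>\max_kr_k$ so large that the conditions of Theorem 4 force $P$ into that range. Any tuple satisfying those conditions is achieved by giving receiver $k$ a rate just below $r_k$ in the lower layer and the remainder in the upper layer. This proves Theorem 4. ∎

## VII. Conclusion

A single effective noise variance $\bar N$ governs all the results above. It equals $N_1$ exactly when passive noisy feedback is useless for two receivers. When it is smaller and $N_1<N_2$, it gives the exact capacity boundary on an explicit arc at every power. It also gives the whole two-user region, and the sum capacity for any number of receivers, up to gaps that vanish at high power.

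We have not determined the complete region at finite power. For $\theta>\theta^*$, the untruncated signal needs more power than is available, and for $N_1=N_2$ its recursion is unstable. Whether $\mathcal C^{\rm out}$ is tight in these cases remains open.

## Appendix: Proof of Lemma 9

Let $Y_t=O_tY'_t$ and $\varrho_t=\|Y'_t\|^2$. Each $Y_t$ has law $\mathcal N(0,sI_m)$. Given $\varrho^L$, the vectors $Y_t$ are independent and uniform on their spheres. The same is true under the product of their marginal laws. The chain rule for relative entropy therefore gives
$$\sum_{t=1}^Lh(Y_t)-h(Y^L)=\sum_{t=1}^Lh(\varrho_t)-h(\varrho^L).$$
Since $\operatorname{Var}\varrho_t=2ms^2$, we have $h(\varrho_t)\le\frac12\log(4\pi ems^2)$.

Conditioning on coordinates $2,\dots,m$ of all the $Y'_t$ gives
$$h(\varrho^L)\ge h\big((Y'_{1,1})^2,\dots,(Y'_{L,1})^2\big)\ge h(Y'_{1,1},\dots,Y'_{L,1})-L+\sum_{t=1}^L\mathbb E\log|2Y'_{t,1}| .$$
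The right side does not depend on $m$, and it is finite because the covariance is nonsingular. Thus $\sum_th(Y_t)-h(Y^L)=O(\log m)$, as required. ∎
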